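# False-Name-Proof Team Procurement without a Reserve Price

Claude

*Autonomous unpublished manuscript*

**Abstract.** A buyer must hire a team, such as a path in a network, from agents who may own several elements and bid under several names. Iwasaki, Kempe, Salek and Yokoo asked whether a false-name-proof mechanism can always buy a feasible set. We show that it can. In their model, a weighted VCG mechanism always buys, pays only winners, and has frugality ratio $2^{n-2}$ on $n$ elements, which is exactly optimal. If agents can only distribute their elements among names, the optimal ratio is $n-1$. The answer changes when an agent can subdivide an element and keep one piece under its own name. Every deterministic false-name-proof mechanism must then make unbounded payments to losers, already on three parallel paths. Such payments also suffice, and the optimal ratio remains of order $2^n$.

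## 1 Introduction

Procurement often requires several suppliers at once. A message needs every link of a route, and a shipment needs every leg of a journey. Auctions for such teams have been a standard example in algorithmic mechanism design since Nisan and Ronen (2001). The usual analysis assumes that the buyer knows who owns what. On an open network, the buyer sees only names. A carrier can offer two links under two names, or present one link as a chain of shorter links with different owners.

Either trick defeats the Vickrey–Clarke–Groves (VCG) mechanism. Each name on the winning route collects the route's entire cost advantage, so an owner with ten names collects it ten times. A mechanism is **false-name-proof** if no agent gains from such manipulations, alone or combined with misreported costs.

Iwasaki et al. (2007, 2011) introduced this problem and gave two mechanisms. The first always buys a team, but its guarantee requires every agent to own a single element. The second allows any ownership structure, but it needs a reserve price and may buy nothing. At the end of Section 3 of the 2011 version, they ask whether any mechanism resists identifier splitting and always buys at finite cost. They also leave open whether a bounded frugality ratio is possible when agents own several elements. This ratio compares the total payment with a second-price benchmark.

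We answer both questions for three nested classes of manipulations. Under **splitting**, an agent distributes its elements among several names. Under **fresh** manipulations, it may also subdivide elements, with each piece going to a new name of its own. This is the formal model of Iwasaki et al. Under **free** manipulations, it may assign the pieces to its names in any way. The table gives our results for deterministic, individually rational mechanisms that always buy, on instances with $n$ elements.

| Manipulations | Losers may be paid | Optimal frugality ratio | Result |
|---|---|---|---|
| Splitting | no | exactly $n-1$ | Theorem 1 |
| Fresh | no | exactly $2^{n-2}$ | Theorem 2 |
| Free | no | no mechanism exists | Theorem 3 |
| Free | yes | $\Theta(2^n)$ | Theorem 4 |

The positive results come from one principle. We run VCG with weights that depend on the reported ownership structure. The weights are chosen so that an agent's false names together never weigh more than the agent did. It is also essential that the agent cannot raise its payment by changing its rivals' weights.

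The impossibility result shows where this approach, and every other, must fail. Suppose an extra name appears between two agents on a route. Under free manipulations, either neighbor could have created it, so the mechanism must make it unprofitable for both. We show that these two requirements cannot be met unless losers are paid.

**Related Literature.** Yokoo, Sakurai and Matsubara (2004) show that false-name-proofness is incompatible with efficiency in combinatorial auctions. Du, Sami and Shi (2010) prove the same for path auctions with multi-edge owners. Core-selecting rules limit the gains from false names but give up truthfulness (Day and Milgrom, 2008; Zhang et al., 2016). Pan et al. (2024) and Garimidi, Neuder and Roughgarden (2026) study false names when a single good is sold or procured.

The closest work is Iwasaki et al. (2007, 2011). For single-element agents, they prove an upper bound of $2^n$ and a lower bound of $\Omega(2^n)$ on the frugality ratio. We take from them the idea of halving a weight for each added name, and our exponential lower bound sharpens their argument. Their penalty applies to whole feasible sets, whereas ours applies to agents. This is what allows multi-element owners. It also confines the exponential loss to elements that could be pieces of one another.

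Frugality without false names is studied by Archer and Tardos (2007), Elkind, Sahai and Steiglitz (2004), Karlin, Kempe and Tamir (2005), Chen et al. (2010), and Kempe, Salek and Moore (2010). The last three papers scale bids by structural weights in order to reduce payments. The lower bound in Theorem 1 is a discrete form of the argument by Young's inequality in Chen et al. (2010).

Our impossibility proof uses two existing techniques. The first is to assign one fictitious identity to two different participants and combine their incentive constraints. Zeng (2025, Theorem 2) does this for a buyer and the seller in a single-object auction. The second is the pairwise-comparison step in proofs of the theorem of Roberts (1979); see Lavi, Mu'alem and Nisan (2003). Roberts' theorem does not apply to our cost domain, so we prove the step we need directly.

**Outline of the Paper.** Section 2 sets up the procurement problem. Section 3 defines the manipulations and gives a sufficient condition for deterring them. Section 4 states the four theorems. Section 5 treats computation and randomization, and Section 6 closes with open questions. Appendix A contains the full proofs.

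## 2 Model

### 2.1 Instances and Mechanisms

An **instance** consists of a set $E$ of $n\ge2$ elements, a nonempty family $\mathcal F\subseteq 2^E$ of feasible sets, and a partition of $E$ into nonempty sets $A_i$ indexed by names. We call the real owners **agents** and the names that appear in an instance **identities**. An identity is **solo** if it owns exactly one element. In a **path auction**, the elements are the edges of a graph and the feasible sets are its $s$–$t$ paths. Vertex names are not part of an instance.

Every instance is assumed **monopoly-free**: for each $i$, some feasible set is disjoint from $A_i$. Element $e$ has a cost $c_e\ge0$ known only to its owner. We write $c(S)=\sum_{e\in S}c_e$, and likewise for bids.

A **mechanism** maps each instance and bid vector $b\in\mathbb R_{\ge0}^E$ to a feasible set $S$ and a real payment $p_i$ for each identity. Thus a mechanism always buys. It is deterministic unless we say otherwise, and it need not be anonymous. Agent $i$'s profit is $p_i-c(S\cap A_i)$. Identity $i$ **wins** if $S\cap A_i\neq\varnothing$ and **loses** otherwise.

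**Definition 1 (Basic Properties).** A mechanism is

- **truthful** if bidding its true costs maximizes each agent's profit, whatever the other bids;
- **individually rational (IR)** if $p_i\ge b(S\cap A_i)$ for every $i$;
- **winner-only** if every losing identity is paid zero.

Monopoly-freeness cannot be dropped. Given the other bids, truthfulness makes an agent's payment a function of the chosen set, so the payment is bounded. An agent who meets every feasible set and has high enough costs would then violate IR.

### 2.2 Frugality

**Definition 2 (Frugality Ratio).** The **replacement cost** is
$$R(c)=\max_i\ \min\{c(T):T\in\mathcal F,\ T\cap A_i=\varnothing\}.$$
A mechanism's **frugality ratio** $\phi(n)$ is the least $\phi\in[0,\infty]$ such that $\sum_ip_i\le\phi R(c)$ under truthful reports on all instances with $n$ elements.

The replacement cost is the cost of the cheapest team after the most critical agent is removed. For a single item, it is the second-lowest cost.

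Iwasaki et al. use the benchmark $\nu$ of Karlin, Kempe and Tamir (2005). When all agents are solo, $R\le\nu$ (Iwasaki et al., 2011, proof of Theorem 1), with equality on two disjoint paths. In that setting, our upper bounds and our exponential lower bounds therefore hold for $\nu$ as well.

With multi-element agents, $\nu$ is unsuitable because it treats elements with a common owner as competitors. Let one agent own two parallel edges of cost $\varepsilon$ and another own a third edge of cost $1$, so that $\nu=\varepsilon$. If a truthful IR mechanism buys from the first agent at some $\varepsilon_0>0$, it pays that agent at least $\varepsilon_0-\varepsilon$ for every $\varepsilon<\varepsilon_0$. Otherwise it always pays at least $1$. In both cases its ratio to $\nu$ is unbounded.

## 3 False-Name-Proofness

### 3.1 Manipulations

**Definition 3 (Manipulation).** In a manipulation, agent $i$ does the following.

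1. It replaces each $e\in A_i$ by a nonempty set $D_e$ of pieces. Each feasible set $S$ becomes $S'=(S\setminus A_i)\cup\bigcup_{e\in S\cap A_i}D_e$. We call $e$ **divided** if $|D_e|\ge2$.
2. It partitions all the pieces among a set $L$ of identities.
3. It submits arbitrary nonnegative bids for the pieces.

The agent may choose any names for its pieces and identities that others are not using, including the original names. If $S'$ is bought, its profit is $\sum_{l\in L}p_l-c(S\cap A_i)$.

A manipulation is a **splitting** if no element is divided. It is **fresh** if every piece of a divided element belongs to a solo identity. An unrestricted manipulation is called **free**.

In a path auction, dividing an element means subdividing an edge. Manipulations preserve monopoly-freeness. Fresh manipulations cover every combination of identifier splitting and self-division in Definitions 1 and 2 of Iwasaki et al. (2011).

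**Definition 4 (False-Name-Proofness).** A mechanism is **false-name-proof** against a class of manipulations if the following holds at every instance and for all bids of the others. No manipulation in the class gives an agent more profit than reporting its elements and costs truthfully under one name.

Each class contains the pure misreports of costs, so false-name-proofness implies truthfulness. The definition covers every instance that the others can report, so honest reporting is a dominant strategy.

**Example 1 (Two paths).** Agent 1 owns a two-edge path of cost zero, and agent 2 owns a parallel edge of cost $1$. VCG pays agent 1 the amount $1$. If agent 1 splits its edges between two names, each name receives $1$. If it divides them further, it receives $1$ for every piece.

**Example 2 (The triangle).** There are three agents and three disjoint two-edge paths, numbered $1,2,3$. The edges of path $k$ belong to the two agents other than $k$. Thus agent $k$ loses exactly when path $k$ is bought.

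The **extended triangle** has an additional edge in the middle of path 3, owned by a new identity $z$. Agent 1 can create it by dividing its edge on path 3 and keeping the outer piece. Agent 2 can create the same instance in the same way. These manipulations are free but not fresh.

### 3.2 Blocks

Two elements lie in the same **block** if they belong to exactly the same feasible sets. We use only two properties of this partition.

- **(B1)** Every feasible set is a union of blocks.
- **(B2)** A manipulation replaces each element by its pieces within its block and otherwise leaves the partition unchanged.

By (B1), a feasible set disjoint from $A_i$ contains no element of a block that meets $A_i$.

### 3.3 Weighted Mechanisms

Give each identity a **weight** $\mu_i>0$ that depends only on the instance, and set
$$W(S)=\sum_j\frac{b(S\cap A_j)}{\mu_j},\qquad W_{-i}(S)=\sum_{j\ne i}\frac{b(S\cap A_j)}{\mu_j}.$$
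A **weighted mechanism** buys a feasible set $S$ that minimizes $W$, breaking ties arbitrarily, and pays
$$p_i=\mu_i\bigl(H_i-W_{-i}(S)\bigr).$$
The **pivot** $H_i$ does not depend on $i$'s bids and satisfies $H_i\ge\min_{T\in\mathcal F}W(T)$. A truthful agent earns $\mu_i(H_i-\min W)\ge0$, so the mechanism is IR. The **Clarke pivot**
$$H_i=\min\{W(T):T\in\mathcal F,\ T\cap A_i=\varnothing\}$$
makes it winner-only.

**Lemma 1.** *Consider a manipulation by agent $i$ with identities $L$, and let primes denote quantities after the manipulation. In a weighted mechanism, the manipulation is unprofitable if*

- *(a) $\sum_{l\in L}\mu'_l\le\mu_i$;*
- *(b) $\mu'_j\le\mu_j$ for every other identity $j$;*
- *(c) $H'_l\le H_i$ for every $l\in L$.*

*With Clarke pivots, (c) holds if every identity owning an element of a feasible set disjoint from $A_i$ keeps its weight.*

*Proof.* Let $S'$ be bought after the manipulation, let $S$ be the corresponding original set, and put $V=W_{-i}(S)$. Bids are nonnegative, so (b) gives $W'_{-l}(S')\ge V$ for every $l\in L$. Together with (c), this gives
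$$H_i\ge H'_l\ge W'(S')\ge V.$$
Using (c) and then (a),
$$\sum_{l\in L}p'_l\le\sum_{l\in L}\mu'_l\,(H_i-V)\le\mu_i(H_i-V).$$
The agent's profit is therefore at most $\mu_i(H_i-W(S))$, where $W$ is evaluated at its true costs. This is at most its truthful profit $\mu_i(H_i-\min W)$.

For the last claim, take a set that attains $H_i$. After the manipulation it is still feasible, contains no element of $l$, and has the same weighted cost. ∎

## 4 Main Results

We begin with the question of Iwasaki et al. in the form in which they posed it.

**Theorem 1.** *The weighted mechanism with $\mu_i=|A_i|$ and Clarke pivots is IR, winner-only, and false-name-proof against splitting. Its frugality ratio is $n-1$. No truthful IR mechanism has a smaller ratio.*

**Proof Sketch.** Splitting distributes an agent's weight among its identities and leaves all other weights unchanged, so Lemma 1 applies. Each winner is paid at most its weight times $R$, which leads to the upper bound. The lower bound arises when the buyer needs any $n-1$ of $n$ solo agents. The proof is in Appendix A.1. ∎

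In the worst case over set systems, resistance to splitting thus costs nothing beyond truthfulness. In Example 1, agent 1 has weight $2$ and is paid $2$, which is what it would obtain by splitting.

These weights fail once elements can be divided, since division creates new weight. To repair them, we discount solo identities that share a block. Let $k(C)$ be the number of solo identities in block $C$, and define
$$\mu_i=\begin{cases}|A_i| & \text{if }|A_i|\ge2,\\[2pt] 2^{1-k(C)} & \text{if $i$ is solo and its element lies in }C.\end{cases}\tag{1}$$

**Theorem 2.** *The weighted mechanism with weights (1) and Clarke pivots is IR, winner-only, and false-name-proof against fresh manipulations. Its frugality ratio is $2^{n-2}$. No mechanism with these three properties has a smaller ratio, even for path auctions with solo agents.*

*Moreover, if every block has at most $\kappa$ elements, the mechanism pays at most $(n-1)2^{\kappa-1}R$.*

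**Proof Sketch.** An element that becomes $r$ solo identities contributes weight at most $r2^{1-r}\le1$. The manipulation may also lower the weights of other solo identities in the same block. Those identities cannot help to replace the manipulator, since every feasible set that uses them also uses the manipulator. Lemma 1 therefore applies.

For the lower bound, we repeatedly divide the lowest-paid edge of a path. Each division at least halves the smallest payment. The buyer eventually rejects the path even though it is almost costless. The proof is in Appendix A.2. ∎

Theorem 2 settles the problem in the full model of Iwasaki et al., with no restriction on ownership. It relies on the fact that a multi-element identity never holds a piece of a divided element.

**Example 2 (continued).** Let the edges of path 3 cost $0$ and all other edges cost $1$. Under (1), each agent has weight $2$, and agent 1 is paid $2$. In the extended triangle, agent 1 is still paid $2$ and $z$ is paid $1$. The free manipulation is profitable.

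The next theorem shows that no winner-only mechanism can repair this, whether weighted or not.

**Theorem 3.** *Every IR mechanism that is false-name-proof against free manipulations makes unbounded payments to losers on the triangle. In particular, no such mechanism is winner-only, even for path auctions.*

**Proof Sketch.** The reason is easiest to see for winner-only weighted mechanisms. Agent 1 could own $z$, so the arrival of $z$ must not favor agent 1 in the choice between paths 1 and 2. Agent 2 could also own $z$, so it must not favor agent 2 either. The choice between these two paths is therefore unchanged. This choice involves all three agents, so all their relative weights are unchanged. Agent 1 is then paid as much for path 3 as before, and it collects the payment to $z$ in addition.

For a general mechanism, we use pairwise comparisons between paths in place of weights. Bounded payments to losers imply that the arrival of $z$ lowers agent 1's price for path 3 by at most a constant. But the payment to $z$ can be made arbitrarily large by raising agent 3's costs. Appendix A.3 obtains the contradiction from nine explicit cost profiles. ∎

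Payments to losers are thus necessary. They are also sufficient. Give each element $e$ of a block $C$ the weight $\omega_e=2^{1-|C|}$. Let $o(e)$ be the identity that owns $e$, and let $E_i$ be the union of the blocks that do not meet $A_i$. Define
$$\mu_i=\sum_{e\in A_i}\omega_e,\qquad \mu_j^{(i)}=\sum_{e\in A_j\cap E_i}\omega_e,\qquad H_i=\min_{T\in\mathcal F:\ T\cap A_i=\varnothing}\ \sum_{e\in T}\frac{b_e}{\mu^{(i)}_{o(e)}}.\tag{2}$$
The quantity $\mu_j^{(i)}$ is the part of $j$'s weight that $i$ cannot affect.

**Theorem 4.** *The weighted mechanism defined by (2) is IR and false-name-proof against free manipulations. Its frugality ratio is at most $2^{n-1}$. Every IR mechanism that is false-name-proof against fresh manipulations satisfies $\phi(n)\ge2^{n-2}/\phi(2)$ whenever $\phi(2)$ is finite.*

**Proof Sketch.** Dividing an element never increases the manipulator's total weight. It can reduce a rival's weight, which would raise the Clarke pivot. The pivot in (2) already assumes the largest such reduction, so the agent has nothing further to gain. The proof is in Appendix A.4. ∎

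The pivot in (2) differs from the Clarke pivot only if some identity spans several blocks and shares one of them with another identity. On all other instances, losers are paid nothing.

## 5 Discussion

### 5.1 Computation

The proofs of Theorems 2 and 4 use only (B1) and (B2). In a graph, we may therefore replace blocks by **threads**. Two edges lie in the same thread if they are connected through vertices, other than $s$ and $t$, that have exactly two incident edges. Threads satisfy both properties and can be found in linear time. Each of our deterministic mechanisms then needs one shortest-path computation for the allocation and one for each pivot.

With this choice, the mechanism of Theorem 2 is exponentially costly only in the length of the longest thread. If all agents are solo and no vertex other than $s$ and $t$ has degree two, it coincides with VCG. By contrast, the always-buying mechanism of Iwasaki et al. multiplies the cost of a path by a factor exponential in its number of edges.

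### 5.2 Randomization

Theorem 3 does not extend to randomized mechanisms when incentives are evaluated in expectation.

**Proposition 1.** *Fix $\varepsilon>0$, and consider instances in which every element lies in some feasible set. There is a randomized mechanism that is IR and winner-only in every realization and false-name-proof in expectation against free manipulations. Its expected total payment is at most $2^{n-1}R+\varepsilon$.*

The construction, in Appendix A.5, combines (2) with the entropy regularization of Huang and Kannan (2012). Every identity wins with positive probability and receives its entire expected surplus when it wins. The subsidy of Theorem 4 therefore survives as a large payment in a rare event.

## 6 Concluding Remarks

A buyer can always hire a team in a false-name-proof way, without a reserve price and without knowing who owns what. What the buyer must pay depends on how agents can disguise their holdings. Subdivision raises the optimal frugality ratio from linear to exponential. The freedom to keep a piece under an existing name forces a deterministic mechanism to pay losers.

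We leave two questions open. The first is the exact constant in Theorem 4. The second is whether a randomized mechanism can deter free manipulations while each agent's expected profit tends to zero as its costs grow.

## References

Archer, A., and É. Tardos (2007). Frugal path mechanisms. *ACM Transactions on Algorithms* 3(1).

Chen, N., E. Elkind, N. Gravin, and F. Petrov (2010). Frugal mechanism design via spectral techniques. *FOCS*. arXiv:0912.3403.

Day, R., and P. Milgrom (2008). Core-selecting package auctions. *International Journal of Game Theory* 36.

Du, Y., R. Sami, and Y. Shi (2010). Path auctions with multiple edge ownership. *Theoretical Computer Science* 411.

Elkind, E., A. Sahai, and K. Steiglitz (2004). Frugality in path auctions. *SODA*.

Garimidi, P., M. Neuder, and T. Roughgarden (2026). Beyond winner-take-all procurement auctions. arXiv:2603.27779.

Huang, Z., and S. Kannan (2012). The exponential mechanism for social welfare: Private, truthful, and nearly optimal. *FOCS*.

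Iwasaki, A., D. Kempe, Y. Saito, M. Salek, and M. Yokoo (2007). False-name-proof mechanisms for hiring a team. *WINE*.

Iwasaki, A., D. Kempe, M. Salek, and M. Yokoo (2011). False-name-proof mechanisms for hiring a team. Extended version, arXiv:1106.2378.

Karlin, A., D. Kempe, and T. Tamir (2005). Beyond VCG: Frugality of truthful mechanisms. *FOCS*.

Kempe, D., M. Salek, and C. Moore (2010). Frugal and truthful auctions for vertex covers, flows, and cuts. *FOCS*. arXiv:0912.3310.

Lavi, R., A. Mu'alem, and N. Nisan (2003). Towards a characterization of truthful combinatorial auctions. *FOCS*.

Nisan, N., and A. Ronen (2001). Algorithmic mechanism design. *Games and Economic Behavior* 35.

Pan, M., B. Mazorra, C. Schlegel, and A. Mamageishvili (2024). On Sybil-proof mechanisms. arXiv:2407.14485.

Roberts, K. (1979). The characterization of implementable choice rules. In J.-J. Laffont (ed.), *Aggregation and Revelation of Preferences*. North-Holland.

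Yokoo, M., Y. Sakurai, and S. Matsubara (2004). The effect of false-name bids in combinatorial auctions: New fraud in internet auctions. *Games and Economic Behavior* 46.

Zeng, H. (2025). Identity-compatible auctions. arXiv:2511.00723.

Zhang, L., H. Chen, J. Wu, C. Wang, and J. Xie (2016). False-name-proof mechanisms for path auctions in social networks. *ECAI*.

## A Omitted Proofs

Throughout, $T_i$ is a cheapest feasible set disjoint from $A_i$, so $c(T_i)\le R$. We often use that IR makes all payments nonnegative.

### A.1 Proof of Theorem 1

**Step 1: Splitting is unprofitable.** The weights of the new identities sum to $|A_i|$, and all other weights are unchanged. Lemma 1 applies.

**Step 2: Bound the payments.** Consider any weighted mechanism with Clarke pivots, and let $S$ be bought under truthful reports. Since $T_i$ contains no element of $i$, we have $W_{-i}(S)\ge W(T_i\cap S)$. Hence
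$$p_i\le\mu_i\bigl(W(T_i)-W(T_i\cap S)\bigr)=\mu_iW(T_i\setminus S).$$
If $S=E$, all payments are zero. Otherwise, let $j$ have the smallest weight among identities that own an element outside $S$. Then $W(T_i\setminus S)\le R/\mu_j$. Losers are paid zero, so
$$\sum_ip_i\le\frac{R}{\mu_j}\sum_{i\text{ wins}}\mu_i.\tag{3}$$

Now let $\mu_i=|A_i|$. If $j$ is solo, it loses, and (3) is at most $(n-1)R$. Otherwise $\mu_j\ge2$, and (3) is at most $nR/2\le(n-1)R$.

**Step 3: No truthful IR mechanism does better.** Take $n$ solo agents, and let the feasible sets be those that omit exactly one element. Fix a positive integer $m$. For $x\in\{1,\dots,m\}$ and $i\neq j$, let $P_{ij}(x)$ be the payment to $i$ when $j$ has cost $x$ and all others have cost zero. At this profile $R=x$.

Suppose $j$ bids $x$, agent $i$ bids $y\in\{1,\dots,m\}$, and all others bid zero. At least one of $i$ and $j$ wins. If $i$ wins, it is paid at least $y$. It could submit this bid when its cost is zero, so truthfulness gives $P_{ij}(x)\ge y$. Likewise, if $j$ wins, then $P_{ji}(y)\ge x$. Counting the pairs $(x,y)$ gives
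$$m^2\le\sum_{x=1}^mP_{ij}(x)+\sum_{y=1}^mP_{ji}(y).$$
Summing over unordered pairs of agents,
$$\binom n2m^2\le\sum_j\sum_{x=1}^m\sum_{i\ne j}P_{ij}(x)\le n\,\phi(n)\,\frac{m(m+1)}2.$$
Letting $m\to\infty$ yields $\phi(n)\ge n-1$. ∎

### A.2 Proof of Theorem 2

**Step 1: The manipulator's weight does not increase.** Consider a fresh manipulation by agent $i$.

Suppose first that $|A_i|\ge2$. Each original element has one of two fates. It may stay undivided within a multi-element identity, where it contributes weight $1$. Otherwise it becomes $r\ge1$ solo identities. Their block then has at least $r$ solo identities, so together they weigh at most $r2^{1-r}\le1$. The total weight is at most $|A_i|=\mu_i$.

Suppose instead that $i$ is solo, in a block with $k$ solo identities. If it creates $r\ge1$ pieces, the block has $k+r-1$ solo identities. The pieces together weigh $r2^{1-r}2^{1-k}\le\mu_i$. This proves condition (a) of Lemma 1.

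**Step 2: Changes in other weights do not help.** Other multi-element identities keep their weights. The number of solo identities in a block never falls, so (b) holds.

Now suppose a solo identity $j$ has its element in a feasible set disjoint from $A_i$. By (B1), its block does not meet $A_i$. By (B2), its weight is unchanged. Thus (c) holds, and the mechanism is false-name-proof against fresh manipulations.

**Step 3: Bound the payments.** We use (3) and the inequality $\mu_i\le|A_i|$. If the identity $j$ in (3) is not solo, then $\mu_j\ge2$ and the total payment is at most $nR/2$.

If $j$ is solo, let its block contain $k$ solo identities. By (B1), this block is disjoint from $S$, so all $k$ of them lose. The winners then weigh at most $n-k$, and the total payment is at most $(n-k)2^{k-1}R$.

We have $n-k\le2^{n-k-1}$ and $n/2\le2^{n-2}$, so both bounds are at most $2^{n-2}R$. If blocks have at most $\kappa$ elements, both are also at most $(n-1)2^{\kappa-1}R$.

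**Step 4: A lower bound for every mechanism.** Take any IR mechanism that is false-name-proof against fresh manipulations. Start with two parallel edges owned by agents 1 and 2. Label them so that agent 1 loses at the bids $(1,1)$. Let $U$ be the payment to agent 1 at the bids $(0,1)$. We show that
$$\phi(n)\ge1/\beta\qquad\text{for every }\beta>2^{2-n}U.\tag{4}$$

For each $m\ge1$, we construct an instance in which agent 2's edge is parallel to a path of $m$ solo identities. When agent 2 bids $1$ and all the others bid zero, some identity on the path is paid at most $2^{1-m}U$. The initial instance serves for $m=1$. Given the instance for $m$, regard that identity as an agent of cost zero. Let it divide its edge between two new solo identities that bid zero. Their total payment is at most $2^{1-m}U$, so one of them is paid at most $2^{-m}U$.

Take the instance with $m=n-1$, and let $l$ be the identity paid at most $2^{2-n}U$. If $l$ bids $\beta>2^{2-n}U$, the path is not bought. Otherwise $l$ would be paid at least $\beta$, and it would gain from this bid when its cost is zero. So agent 2 wins and is paid at least $1$.

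Finally, let $l$ have cost $\beta$ and let everyone else have cost zero. Agent 2 could still bid $1$, so truthfulness ensures that it is paid at least $1$. Here $R=\beta$, which proves (4).

If the mechanism is winner-only, then $U\le1$. Indeed, if $U>1$, agent 1 would gain by bidding zero at the cost profile $(1,1)$. Hence $\phi(n)\ge2^{n-2}$. ∎

### A.3 Proof of Theorem 3

Let $c_{ik}$ be agent $i$'s cost on path $k$ of the triangle, with $c_{ii}=0$. We write a profile as
$$c=(c_{12},c_{13}\mid c_{21},c_{23}\mid c_{31},c_{32})$$
and call it **positive** if these six entries are positive.

Let $f(c)$ be the path bought in the triangle. Let $g_\theta(c)$ be the path bought in the extended triangle when agents 1, 2 and 3 bid $c$ and $z$ bids $\theta$. Write $g=g_0$. Each of these rules, with its payments, is truthful and IR for agents 1, 2 and 3. Any such rule $h$ has the following two properties.

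**(F1) Bounded prices.** Fix the bids of the agents other than $i$. Two bids of $i$ that lead to the same path receive the same payment, since otherwise one type would imitate the other. Agent $i$'s payment is therefore bounded. By IR, path $k\ne i$ is not chosen once $c_{ik}$ exceeds this bound, whatever $i$'s other bid. In particular, path $i$ is chosen when both of $i$'s bids are large.

**(F2) Monotonicity.** Suppose $c$ and $d$ differ only in agent $i$'s costs, with $h(c)=k$ and $h(d)=l$. Adding the two incentive constraints gives $d_{il}-d_{ik}\le c_{il}-c_{ik}$. Thus a chosen path remains chosen if one agent's costs change so that it strictly improves relative to both other paths.

Define the **advantage** of path $k$ over path $l$ as the vector $\Delta_{kl}(c)=(c_{il}-c_{ik})_{i=1,2,3}$. Then $\Delta_{lk}=-\Delta_{kl}$, and
$$\begin{aligned}
\Delta_{21}(c)&=(-c_{12},\ c_{21},\ c_{31}-c_{32}),\\
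\Delta_{31}(c)&=(-c_{13},\ c_{21}-c_{23},\ c_{31}),\\
\Delta_{23}(c)&=(c_{13}-c_{12},\ c_{23},\ -c_{32}).
\end{aligned}$$
We write $\gg$ for strict inequality in every coordinate.

**Lemma 2 (Pairwise Comparisons).** *Let $c$ and $d$ be positive profiles, and let $k\neq l$. If $h(c)=k$ and $\Delta_{kl}(d)\gg\Delta_{kl}(c)$, then $h(d)\ne l$.*

*Proof.* Suppose $h(d)=l$, and let $m$ be the third path. Choose $\delta$ with $\Delta_{kl}(d)\gg\delta\gg\Delta_{kl}(c)$. Then $\delta_k>0>\delta_l$. Define a profile $x$ by
$$x_{kl}=\delta_k,\qquad x_{lk}=-\delta_l,\qquad x_{ml}=\max\{\delta_m,0\},\qquad x_{mk}=\max\{-\delta_m,0\},$$
with $x_{km}$ and $x_{lm}$ large. Then $\Delta_{kl}(x)=\delta$.

We claim that
$$\Delta_{km}(x)\gg\Delta_{km}(c)\qquad\text{and}\qquad\Delta_{lm}(x)\gg\Delta_{lm}(d).$$
For agents $k$ and $l$, this holds because $x_{km}$ and $x_{lm}$ are large. For agent $m$, it requires $x_{mk}<c_{mk}$ and $x_{ml}<d_{ml}$. These follow from positivity together with
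$$-\delta_m<c_{mk}-c_{ml}<c_{mk},\qquad\delta_m<d_{ml}-d_{mk}<d_{ml}.$$

Move from $c$ to $x$ one agent at a time. At each move, path $k$ strictly improves relative to both other paths, so (F2) gives $h(x)=k$. Moving from $d$ to $x$ gives $h(x)=l$ in the same way. This is a contradiction. ∎

Suppose now that, in the triangle, a loser is never paid more than some constant $B\ge0$. All profiles below are positive.

**Step 1: Fix reference profiles for paths 2 and 3.** By (F1), choose $D\ge1$ so that
$$g(c^1)=3,\qquad c^1=(1,1\mid1,B+7\mid D,D).$$
By (F1), choose $M\ge1$ so that
$$f(c^2)=2,\qquad c^2=(2,2\mid M,M\mid1,D+6).$$
By (F1) again, choose $K\ge1$ so that $f(c^3)\ne3$, where
$$c^3=(1,K\mid M+1,1\mid1,D+5).$$
We have
$$\Delta_{21}(c^3)=(-1,\ M+1,\ -D-4)\gg(-2,\ M,\ -D-5)=\Delta_{21}(c^2).$$
Lemma 2 gives $f(c^3)\ne1$. Hence $f(c^3)=2$.

**Step 2: Make the payment to $z$ large.** Put $\theta=K+B+6$. By (F1), choose $Y\ge2$ so that
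$$g_\theta(c^4)=3,\qquad c^4=(1,1\mid1,1\mid Y,Y).$$
Here $z$ wins and is paid some $p\ge\theta$.

Suppose $z$ loses when it bids zero instead, receiving $p^\circ$. Truthfulness at cost $\theta$ gives $p-\theta\ge p^\circ$, and truthfulness at cost zero gives $p^\circ\ge p$. This is impossible. Hence $g(c^4)=3$, and $z$ is again paid $p\ge\theta$. Let $X\ge1$ be agent 1's payment under $g$ at $c^4$.

**Step 3: Let agent 1 own $z$.** Define
$$c^5=(Z,X+1\mid1,1\mid Y,Y),\qquad c^6=(Z,X+K+5\mid1,1\mid Y,Y).$$
By (F1), choose $Z>0$ so large that $g(c^5)\neq2$ and $f(c^6)\ne2$.

The profiles $c^4$ and $c^5$ differ only in agent 1's bids. If $g(c^5)=3$, agent 1 would be paid $X$ against a bid of $X+1$, violating IR. Hence $g(c^5)=1$.

Suppose the true instance is the triangle with costs $c^6$. Agent 1 can create $z$, bid $(1,1)$ under its own name, and bid zero through $z$. By Step 2, path 3 is bought and agent 1 earns at least
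$$X+\theta-(X+K+5)=B+1.$$
Its truthful profit must therefore exceed $B$, so it does not lose. Hence $f(c^6)=3$.

**Step 4: Let agent 2 own $z$.** Define
$$c^7=(X+4,\ X+K+4\mid3,\ 2\mid Y+1,\ D+4).$$
Then
$$\begin{aligned}
\Delta_{31}(c^7)&=(-X-K-4,\ 1,\ Y+1)\gg(-X-K-5,\ 0,\ Y)=\Delta_{31}(c^6),\\
\Delta_{23}(c^7)&=(K,\ 2,\ -D-4)\gg(K-1,\ 1,\ -D-5)=\Delta_{23}(c^3).
\end{aligned}$$
By Lemma 2, $f(c^7)$ is neither 1 nor 3. Thus agent 2 loses at $c^7$ and earns at most $B$.

Agent 2 can instead create $z$, bid zero through $z$, and raise both of its own bids by $B+1$. This produces the profile
$$c^8=(X+4,\ X+K+4\mid B+4,\ B+3\mid Y+1,\ D+4)$$
in the extended triangle. If agent 2 won there, IR would give it a profit of at least $B+1$. Hence $g(c^8)=2$.

**Step 5: Find a profile at which no path can be bought.** Define
$$c^9=(X+3,\ X+2\mid B+5,\ B+6\mid Y-1,\ D+1).$$
Then
$$\begin{aligned}
\Delta_{21}(c^9)&=(-X-3,\ B+5,\ Y-D-2)\gg(-X-4,\ B+4,\ Y-D-3)=\Delta_{21}(c^8),\\
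\Delta_{32}(c^9)&=(1,\ -B-6,\ D+1)\gg(0,\ -B-7,\ D)=\Delta_{32}(c^1),\\
\Delta_{13}(c^9)&=(X+2,\ 1,\ 1-Y)\gg(X+1,\ 0,\ -Y)=\Delta_{13}(c^5).
\end{aligned}$$
We have shown that $g(c^8)=2$, $g(c^1)=3$ and $g(c^5)=1$. By Lemma 2, the three lines exclude $g(c^9)=1$, $g(c^9)=2$ and $g(c^9)=3$, respectively. The mechanism must buy a path, so no bound $B$ exists. ∎

### A.4 Proof of Theorem 4

**Step 1: The pivots are admissible.** Let $T$ be feasible and disjoint from $A_i$. By (B1), $T\subseteq E_i$. For every $e\in T$,
$$0<\omega_e\le\mu^{(i)}_{o(e)}\le\mu_{o(e)}.$$
Thus $H_i$ is well defined and is at least $\min W$. It does not depend on $i$'s bids. So (2) defines a weighted mechanism, which is IR.

**Step 2: Free manipulations are unprofitable.** Suppose agent $i$ owns $a\ge1$ elements of a block of size $k$, and its manipulation adds $r\ge0$ elements to that block. Its identities then hold weight
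$$(a+r)2^{1-k-r}\le a2^{1-k}$$
in the block, because $a+r\le a2^r$. Summing over blocks gives condition (a) of Lemma 1. Blocks never shrink, so (b) holds.

For (c), fix $l\in L$. A block that does not meet $A_i$ is unchanged and contains no element of $l$. Hence $\mu_j'^{(l)}\ge\mu_j^{(i)}$ for every other agent $j$. A set that attains $H_i$ is admissible in the minimum defining $H'_l$, and its value there is at most $H_i$. Lemma 1 applies.

**Step 3: Bound the payments.** Let $k_i$ be the largest size of a block that does not meet $A_i$. If there is no such block, then $T_i=\varnothing$ and $H_i=0$, and we set $k_i=1$. By Step 1,
$$H_i\le\sum_{e\in T_i}\frac{c_e}{\omega_e}\le2^{k_i-1}R.$$
Therefore
$$\sum_ip_i\le\sum_i\mu_iH_i\le R\sum_{e\in E}\omega_e2^{k_{o(e)}-1}.$$
Let $C$ be a largest block, and let $k=|C|$. The elements outside $C$ contribute at most $(n-k)2^{k-1}\le2^{n-2}$ to the last sum. The elements of $C$ have total weight $k2^{1-k}\le1$, and their owners have $k_i\le n-1$. They also contribute at most $2^{n-2}$. Hence
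$$\sum_ip_i\le\sum_i\mu_iH_i\le2^{n-1}R.\tag{5}$$

**Step 4: The lower bound.** Inequality (4) was proved without assuming that the mechanism is winner-only. At the two-edge profile $(0,1)$ we have $R=1$, so $U\le\phi(2)$. Hence $\phi(n)\ge2^{n-2}/\phi(2)$. ∎

### A.5 Proof of Proposition 1

Use the weights and pivots in (2). Let $m$ be the number of blocks, and set
$$\tau=\frac{\varepsilon}{m(1+\ln|\mathcal F|)}.$$
Manipulations change neither $m$ nor $|\mathcal F|$, so they do not change $\tau$.

Extend $W$ and $W_{-i}$ linearly to lotteries $x$ over $\mathcal F$, and let $\operatorname{Ent}(x)=-\sum_Sx_S\ln x_S$. Draw the purchased set from the lottery that minimizes
$$\Phi(x)=W(x)-\tau\operatorname{Ent}(x).$$
This lottery has $x_S$ proportional to $e^{-W(S)/\tau}$. Every identity therefore wins with some probability $q_i>0$.

Put $u_i=\mu_i(H_i-\min\Phi)$. This is nonnegative because $\min\Phi\le\min_SW(S)\le H_i$. Pay identity $i$ the amount $b(S\cap A_i)+u_i/q_i$ if it wins, and zero if it loses. The mechanism is IR and winner-only in every realization. Identity $i$'s expected payment is
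$$\mu_i\bigl(H_i-W_{-i}(x)+\tau\operatorname{Ent}(x)\bigr).\tag{6}$$

Consider a manipulation by agent $i$ that leads to a lottery $x$, identifying the feasible sets before and after it. Put $V=W_{-i}(x)-\tau\operatorname{Ent}(x)$. Conditions (a), (b) and (c) hold by Appendix A.4. For every $l\in L$, they give
$$W'_{-l}(x)-\tau\operatorname{Ent}(x)\ge V\qquad\text{and}\qquad H_i\ge H'_l\ge\Phi'(x)\ge V.$$
By (6), the agent's identities receive at most $\mu_i(H_i-V)$ in expectation. Its expected profit is at most $\mu_i(H_i-\Phi(x))\le u_i$, where $\Phi$ and $u_i$ are evaluated at its true costs. Truthful reporting yields exactly $u_i$.

Finally, $\sum_i\mu_i=\sum_C|C|2^{1-|C|}\le m$ and $\operatorname{Ent}(x)\le\ln|\mathcal F|$. By (5) and (6), the expected total payment is at most $2^{n-1}R+\varepsilon$. ∎
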